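\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newenvironment{pf}{\noindent{\sc Proof. }}{\hfill$\Box$\par\medskip}
\newenvironment{pfof}[1]{\par\medskip\noindent{\sc Proof of #1. }}{\hfill$\Box$\par\medskip}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\dof}{\bf\boldmath}

\title{Domination and Cycles in Linear Coalescence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In {\dof linear coalescence} the line is divided into alternately red and blue intervals of independent lengths, and any interval shorter than both its neighbors changes color. Holroyd asked what advantage in the length distributions ensures that a given color takes over. We prove that there is an absolute constant $K$ such that red wins whenever the red length stochastically dominates $K$ times the blue length. We also prove that $K=1.00001$ does not suffice, even if the ratio of the means is as large as we please, and that there are three distributions which beat one another cyclically. The last two results give computer-free proofs of two claims that Balister, Bollob\'as, Lee and Narayanan supported by Monte Carlo estimates.
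\end{abstract}

\section{Introduction}

Let $R$ and $B$ be positive random variables with finite means, at least one of which has a non-atomic law. The {\dof renewal coloring} with lengths $(R,B)$ is the stationary partition of $\mathbb R$ into alternately red and blue intervals whose lengths, seen from an endpoint, are independent copies of $R$ and $B$ respectively. The endpoints are called {\dof walls}. In {\dof linear coalescence} we start from this coloring and repeatedly change the color of any interval that is shorter than both its neighbors, so that the three merge. (The process is defined more carefully below.) A color {\dof wins} if almost surely every point eventually has that color for good.

We write $X\succeq Y$ if $\PP(X>\ell)\geq\PP(Y>\ell)$ for all $\ell$.

\begin{thm}\label{large}
Let $K=e^{2000}$. If $R\succeq KB$ then red wins.
\end{thm}

\begin{thm}\label{small}
For every $M<\infty$ there exist $R,B$ with $R\succeq 1.00001\,B$ and $\EE R\geq M\,\EE B$ for which blue wins.
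\end{thm}

Thus the infimum $K_c$ of the factors for which Theorem \ref{large} holds satisfies $1<K_c<\infty$. Say that $X$ {\dof beats} $Y$ if red wins when $(R,B)=(X,Y)$.

\begin{thm}\label{cycle}
There exist $X,Y,Z$ such that $X$ beats $Y$, $Y$ beats $Z$, and $Z$ beats $X$.
\end{thm}

Holroyd asked in 2010 for natural conditions on the two laws that guarantee a win. The question was taken up by Balister, Bollob\'as, Lee and Narayanan \cite{bbln}, who determined the winner for various pairs of laws and found that the obvious notions of advantage can fail. In particular, their Claims 2.3 and 2.4 are Theorem \ref{small} (with $1$ in place of $1.00001$) and Theorem \ref{cycle}. They reduced these claims to bounds on high-dimensional integrals, and so established them ``with very high confidence''.

The point of Theorem \ref{large} is that $K$ does not depend on the laws. If $\PP(B>\ell)$ behaves like a very small power of $1/\ell$ over a long range, then multiplication by $K$ hardly changes the law of $B$, and almost half of the blue intervals are longer than the next red one. The proof locates a scale beyond which the factor $K$ must be felt. It uses only the inequality $\EE e^{-qR}\leq\EE e^{-qKB}$ for $q>0$, which is weaker than $R\succeq KB$. We have not tried to optimize the constants.

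When $R$ and $B$ have the same law, the process is a well-studied model of coarsening; see \cite{bdg},\cite{gm},\cite{mnp}. From that literature we take the use of Laplace transforms and the observation in \cite{bdg} that the lengths remain independent. Bounding the process by rounds of recoloring that favor one color, and inflating a mean with rare long intervals, are in the spirit of \cite{bbln}. The equations in Section \ref{secexp}, and the pattern of signs in their solution, resemble Buchstab's identity and its use in the linear sieve \cite{hr}.

Section \ref{seclarge} contains the proof of Theorem \ref{large}. Section \ref{secexp} treats an auxiliary family of examples, from which Theorems \ref{small} and \ref{cycle} are derived in Section \ref{secex}.

\medskip
\noindent{\bf Construction of the process.}
Almost surely, adjacent intervals never have equal lengths. A permitted recoloring stays permitted until it is made, and two permitted recolorings commute, so their order is immaterial (see \cite{bbln}). For $t\geq0$, make all permitted recolorings of intervals of length at most $t$, and repeat indefinitely. Each recoloring of a point at least triples the length of its interval, so we obtain a limiting stationary coloring $\Delta_t$. A stationary coloring has no infinite run of strictly decreasing lengths, so every interval of $\Delta_t$ is longer than $t$. We regard $t$ as time: the intervals that change color at time $t$ are those of length $t$.

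The intensity of walls tends to zero and no walls are created, so every bounded set eventually lies in one interval. Hence the event that the origin is eventually red is translation-invariant. By ergodicity, red wins as soon as this event has positive probability. We refer to this as the {\dof zero-one law}.

\section{Large Factors}\label{seclarge}

We denote Laplace transforms by lower-case letters, so that $r=r(q)=\EE e^{-qR}$ and $b=b(q)=\EE e^{-qB}$ for $q>0$. Since $1-r$ is concave and vanishes at $0$, the function $q/(1-r(q))$ is increasing.

\begin{lemma}\label{remove}
Consider a renewal coloring with lengths $(R,B)$. Suppose that $p=\PP(R\leq t)<1$, and let $r_0=\EE[e^{-qR};R\leq t]$. Recoloring all red intervals of length at most $t$ gives a renewal coloring with lengths $(R_1,B_1)$, where
$$r_1=\frac{r-r_0}{1-p},\qquad b_1=\frac{(1-p)b}{1-r_0b},\qquad 1-r_1b_1=\frac{1-rb}{1-r_0b}.$$
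The same holds with the colors exchanged.
\end{lemma}

\begin{pf}
The remaining red intervals have the law of $R$ conditioned on $R>t$. The stretches between them are independent of them and of each other. Summing over the number $j$ of short red intervals in a stretch gives $b_1=\sum_{j\geq0}(1-p)\,b\,(r_0b)^j$. The last identity follows from the first two.
\end{pf}

Let $S_t$ be the operation on colorings that first turns all red intervals of length at most $t$ blue, and then turns all blue intervals of length at most $t$ in the resulting coloring red. For a renewal coloring $\Gamma$ with lengths $(R,B)$, all of whose intervals are longer than $t$, define
$$H(\Gamma,t,q)=\frac{r\,(1-e^{qt/2}b)}{1-rb}.$$

\begin{lemma}\label{step}
Let $\Gamma$ be a coloring as in Lemma \ref{remove}. Then $S_t\Gamma$ is either entirely red, or is a renewal coloring with all intervals longer than $t$ and with
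$$H(S_t\Gamma,t,q)\leq\frac{r\,(1-r_0b)}{1-rb}\;\EE\bigl[1-e^{-q(B_1-t/2)};\,B_1>t\bigr].$$
\end{lemma}

\begin{pf}
If $\theta=\PP(B_1>t)=0$ then $S_t\Gamma$ is red. Otherwise apply Lemma \ref{remove} to $(R_1,B_1)$ with the colors exchanged. The new lengths $(R_2,B_2)$ satisfy
$$\frac{r_2}{1-r_2b_2}=\frac{\theta\, r_1}{1-r_1b_1}=\frac{\theta\, r_1(1-r_0b)}{1-rb},$$
and $B_2$ has the law of $B_1$ conditioned on $B_1>t$. Finally $r_1\leq r$, because $R_1\succeq R$.
\end{pf}

For $t>0$, call $\Gamma$ {\dof $t$-good} if it is entirely red, or if it is a renewal coloring with all intervals longer than $t$ such that
$$H(\Gamma,t,q)\leq 1/100\qquad\text{for all }0<q\leq 1/(2t).$$
Call $(R,B)$ {\dof safe for red} if there exist $m\geq0$ and $0\leq t_0\leq\dots\leq t_m$ such that $S_{t_m}\cdots S_{t_1}\Delta_{t_0}$ is $t_m$-good. Safety for blue is defined by exchanging the colors.

\begin{lemma}\label{safe}
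If $(R,B)$ is safe for red then red wins. If in addition $R$ and $B$ are unbounded, then for any $\eta>0$ the times $t_i$ can be chosen so that the final coloring has $H\leq\eta$ for $0<q\leq1/(2t_m)$, and colors the origin blue with probability at most $\eta$.
\end{lemma}

\begin{pf}
Let $\Gamma$ be a $t$-good coloring that is not entirely red. In this paragraph $(R,B)$ denotes its lengths, and we use the notation of Lemma \ref{remove} with threshold $2t$. Since $B>t$ and $r\geq pe^{-2qt}$, taking $q=1/(2t)$ gives
$$1/100\geq p\,e^{-1}(1-e^{-1/4}),$$
so $p\leq1/7$. By convexity, for every $q>0$,
$$r_0+(1-p)e^{qt}\geq pe^{-2qt}+(1-p)e^{qt}\geq e^{(1-3p)qt}\geq e^{4qt/7}.$$
Since $B_1>t$, the expectation in Lemma \ref{step} (with $2t$ for $t$) is at most $1-e^{qt}b_1$. Therefore, unless $S_{2t}\Gamma$ is entirely red,
\begin{equation}\label{mono}
H(S_{2t}\Gamma,2t,q)\leq\frac{r\,\bigl(1-r_0b-(1-p)e^{qt}b\bigr)}{1-rb}
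\leq\frac{r\,(1-e^{4qt/7}b)}{1-rb}\leq H(\Gamma,t,q).
\end{equation}
In particular $S_{2t}\Gamma$ is $2t$-good. Write $n=1/(\EE R+\EE B)$. Then $H(\Gamma,t,0+)=n(\EE B-t/2)$, and (\ref{mono}) gives
\begin{equation}\label{drop}
H(S_{2t}\Gamma,2t,0+)\leq H(\Gamma,t,0+)-tn/14.
\end{equation}
The probability that the origin is blue in $\Gamma$ is $n\,\EE B$, which lies between $H(\Gamma,t,0+)$ and $2H(\Gamma,t,0+)\leq1/50$.

Now take $t_0,\dots,t_m$ from the definition of safety, and put $t_{j+1}=2t_j$ for $j\geq m$. Let $\Gamma_0=\Delta_{t_0}$ and $\Gamma_{j+1}=S_{t_{j+1}}\Gamma_j$. We claim that every red point of $\Gamma_j$ is red in $\Delta_{t_j}$. Suppose this holds for $j$. A red interval of $\Gamma_j$ longer than $t_{j+1}$ then stays red in $\Delta_t$ for all $t\in[t_j,t_{j+1}]$. A gap of length at most $t_{j+1}$ between two such intervals is too short to contain a blue interval of $\Delta_{t_{j+1}}$. The claim follows by induction.

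If some $\Gamma_j$ is entirely red then red wins; this cannot happen when $B$ is unbounded. Otherwise let $n_j$ be the value of $n$ for $\Gamma_j$. By (\ref{drop}) we have $\sum_j t_jn_j<\infty$. The origin lies in a red interval of $\Gamma_j$ of length at most $t_{j+1}$ with probability at most $t_{j+1}n_j$. By the Borel-Cantelli lemma this happens for only finitely many $j$, so the color of the origin in $\Gamma_j$ converges. The limit is red with probability at least $49/50$, and hence almost surely, since the zero-one law applies equally to $(\Gamma_j)$. So for all large $j$ the origin is in a red interval of $\Gamma_j$ longer than $t_{j+1}$, and is red in $\Delta_t$ throughout $[t_j,t_{j+1}]$. Thus red wins.

For the last assertion, the probability that the origin is blue in $\Gamma_j$ tends to $0$. So there exist $J\geq m$ and $q_1>0$ such that $H(\Gamma_J,t_J,q)\leq\eta$ for $q\leq q_1$. By (\ref{mono}) the same bound holds for all $j\geq J$, and $1/(2t_j)\leq q_1$ for large $j$.
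\end{pf}

\begin{lemma}\label{criterion}
Red wins if there exists $t>0$ such that
$$\frac{1-b(q)+q\,\EE[R;R\leq t]}{1-r(q)}\leq\frac1{100}\qquad\text{for all }0<q\leq\frac1{2t}.$$
\end{lemma}

\begin{pf}
Letting $q\to0$ shows that $p=\PP(R\leq t)<1$. The expectation in Lemma \ref{step} is at most $1-b_1$, and
$$(1-r_0b)(1-b_1)=1-b+b\,(p-r_0)\leq1-b+q\,\EE[R;R\leq t].$$
Since $r/(1-rb)\leq1/(1-r)$, the coloring $S_t\Delta_0$ is $t$-good. Now apply Lemma \ref{safe}.
\end{pf}

\begin{pfof}{Theorem \ref{large}}
Let $\Phi=1-r$. The hypothesis gives $1-b(q)\leq\Phi(q/K)$. The ratio $\Phi(q/K)/\Phi(q)$ is continuous. It tends to $1/K$ as $q\to0$ because $\EE R<\infty$, and it tends to $1$ as $q\to\infty$. Let $q_*$ be the smallest $q$ at which it equals $1/200$. Then
\begin{equation}\label{first}
\frac{1-b(q)}{\Phi(q)}\leq\frac1{200}\qquad\text{for }q\leq q_*.
\end{equation}
Moreover
$$\int_{q_*/K}^{q_*}\frac{q\,\Phi'(q)}{\Phi(q)}\,\frac{dq}{q}=\log200,$$
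so there exists $q_0\leq q_*$ with $q_0\Phi'(q_0)/\Phi(q_0)\leq\log200/\log K$. Put $t=1/(2q_0)$. Since $\Phi'(q_0)=\EE[Re^{-q_0R}]\geq e^{-1/2}\,\EE[R;R\leq t]$, we have for $q\leq q_0$ that
$$\frac{q\,\EE[R;R\leq t]}{\Phi(q)}\leq e^{1/2}\,\frac{q_0\Phi'(q_0)}{\Phi(q_0)}\leq\frac{e^{1/2}\log200}{2000}<\frac1{200}.$$
Together with (\ref{first}), this is the condition of Lemma \ref{criterion}.
\end{pfof}

\section{Shifted Exponentials}\label{secexp}

For the counterexamples we need a family in which an arbitrarily small advantage is enough. Let $\mathrm{Exp}(\alpha)$ denote an exponential random variable of rate $\alpha$.

\begin{lemma}\label{exp}
Let $s>0$ and $\alpha>\beta>0$ satisfy $(\alpha+\beta)s\leq1/4$. If $R=s+\mathrm{Exp}(\alpha)$ and $B=s+\mathrm{Exp}(\beta)$, then $(R,B)$ is safe for blue.
\end{lemma}

The proof requires two preliminary facts. A {\dof string} is a finite or singly infinite run of consecutive initial intervals. We may run the process on a string by itself. The string {\dof dies} at the first time $t$ at which an interval at one of its ends has length $t$, and it {\dof survives} to any earlier time. Initial intervals longer than $t$ are not recolored by time $t$. So if $R$ and $B$ are unbounded, the evolution up to time $t$ splits into finite pieces.

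\begin{lemma}\label{strings}
Let $R,B$ be unbounded. Any given $m$ initial walls are all present in $\Delta_t$ if and only if each of the $m+1$ strings into which they cut the line survives to time $t$. Furthermore, $\Delta_t$ is a renewal coloring.
\end{lemma}

\begin{pf}
The strings evolve separately until one of the given walls disappears, and this happens exactly when one of the strings dies. Now consider the event that a given wall is present in $\Delta_t$ and that the next $j$ intervals have lengths in sets $A_1,\dots,A_j$. Sum over the numbers of initial intervals that make up these $j$ intervals. Disjoint strings are independent, so the probability is a product of $j+2$ factors. Two of them are survival probabilities of infinite strings. Each of the others depends only on one set $A_i$ and on the color of the $i$th interval. This is the renewal property.
\end{pf}

\begin{lemma}\label{delay}
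Let $\lambda,h>0$, and let $w$ be a measure on $[0,h]$ with Laplace transform $\widehat w$ and total mass $|w|<\lambda e^{-2\lambda h}$. Then $1/(q+\lambda+\widehat w(q))$ is the Laplace transform of a positive Lipschitz function $k$ on $[0,\infty)$, and almost everywhere
$$\lambda\leq-k'/k\leq\lambda+|w|e^{2\lambda h}.$$
On $(h,\infty)$ we also have $-k'/k\geq\lambda+\int e^{\lambda v}\,w(dv)$.
\end{lemma}

\begin{pf}
Let $k$ solve the linear Volterra equation
$$k'(\ell)=-\lambda k(\ell)-\int_{[0,\ell]}k(\ell-v)\,w(dv),\qquad k(0)=1.$$
Suppose that $e^{2\lambda\ell}k(\ell)$ is non-decreasing on $[0,L]$, as it is for $L=0$. For $\ell\leq L$ we have
$$|w|\sup_{0\leq v\leq h\wedge\ell}k(\ell-v)\leq|w|e^{2\lambda h}k(\ell)<\lambda k(\ell).$$
By continuity the left side stays below $\lambda k(\ell)$ slightly beyond $L$, so $k'\geq-2\lambda k$ there too. Hence we may take $L=\infty$, which gives positivity and the two-sided bound. The last bound follows because $e^{\lambda\ell}k(\ell)$ is non-increasing. Taking Laplace transforms in the equation completes the proof.
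\end{pf}

\begin{pfof}{Lemma \ref{exp}}
Nothing happens before time $s$, so we take $t\geq s$ throughout. A bar denotes a tail integral in the length variable: $\bar f(\ell)=\int_\ell^\infty f$.

\smallskip\noindent{\it Step 1: evolution equations.}
For each $j$, take a string of $2j-1$ intervals which begins and ends with red, and consider the law of its total length on the event that it survives to time $t$. Let $Y_R(t,\cdot)$ be the density of the sum of these measures over $j\geq1$. Define $Y_B$ likewise for strings with two blue ends, and $Y_M$ for strings which begin with red and end with blue. By reflection, $Y_M$ also describes strings which begin with blue and end with red. All three vanish for $\ell<t$, and $Y_M(t,\ell)=0$ for $\ell<2t$.

Let $x$ be the corresponding density for red-ended strings that merge into a single interval before dying, and let $y$ be its blue analogue. Any other string that dies at time $u$ splits uniquely into a string of one of these two kinds, of length $u$, at one end, and a string that survives to time $u$. Conversely every such concatenation dies at time $u$. Hence for $\ell\geq t$,
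\begin{align*}
Y_R(t,\ell)&=Y_R(s,\ell)-2\int_s^tx(u)Y_M(u,\ell-u)\,du,\\
Y_B(t,\ell)&=Y_B(s,\ell)-2\int_s^ty(u)Y_M(u,\ell-u)\,du,\\
Y_M(t,\ell)&=Y_M(s,\ell)-\int_s^t\bigl[x(u)Y_B(u,\ell-u)+y(u)Y_R(u,\ell-u)\bigr]du,
\end{align*}
with $x(t)=Y_R(t,t)$ and $y(t)=Y_B(t,t)$. The initial values, computed in Step 2, are bounded and continuous on $[s,\infty)$. Since $\ell-u\leq\ell-s$, induction on $\ell$ in steps of $s$ shows that all these functions are bounded and continuous on $\{\ell\geq t\geq s\}$.

Let $p_R(t),p_B(t)>0$ be the probabilities that an infinite string beginning with red, respectively blue, survives to time $t$. The same decomposition gives $p_R'=-xp_B$ and $p_B'=-yp_R$. Put
$$n=\frac{p_Rp_B}{\EE R+\EE B},\qquad z=\frac{p_R}{p_B},\qquad a=\frac xz,\qquad c=yz,\qquad\nu=tn.$$
Then $n'=-(a+c)n$ and $z'=-(a-c)z$. By Lemma \ref{strings}, $n$ is the intensity of red intervals in $\Delta_t$, so $\nu\leq1/2$. By the same lemma, red and blue intervals change color at rates $an$ and $cn$ respectively, per unit length and unit time.

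For $\ell\geq0$ define
$$D_R=Y_R-nz,\qquad D_B=Y_B-n/z,\qquad D_M=n-Y_M.$$
Since $(nz)'=-2xn$, $(n/z)'=-2yn$ and $n'=-xn/z-ynz$, we have for $\ell\geq t$ that
\begin{equation}\label{system}
\begin{split}
\partial_tD_R(t,\ell)&=2x(t)D_M(t,\ell-t),\\
\partial_tD_B(t,\ell)&=2y(t)D_M(t,\ell-t),\\
\partial_tD_M(t,\ell)&=x(t)D_B(t,\ell-t)+y(t)D_R(t,\ell-t).
\end{split}
\end{equation}

\smallskip\noindent{\it Step 2: signs.}
At time $s$ the transforms of $Y_R,Y_B,Y_M$ are $r/(1-rb)$, $b/(1-rb)$ and $rb/(1-rb)$. Take $k$ from Lemma \ref{delay}, with $\lambda=\alpha+\beta$ and with $w$ equal to $\alpha\beta$ times Lebesgue measure on $[0,2s]$. This is allowed since $|w|e^{4\lambda s}\leq\lambda e/8$. The transform of $k$ is $q/[(\alpha+q)(\beta+q)-\alpha\beta e^{-2qs}]$, so $n(s)=\alpha\beta\bar k(0)\leq\beta$, and for $v\geq0$,
\begin{equation}\label{initial}
\begin{split}
D_R(s,s+v)&=\alpha k(v)-\alpha\beta\bar k(v),\\
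D_B(s,s+v)&=\beta k(v)-\alpha\beta\bar k(v),\\
D_M(s,2s+v)&=\alpha\beta\bar k(v).
\end{split}
\end{equation}
Lemma \ref{delay} gives $k\geq(\alpha+\beta)\bar k$, so these are all positive. It follows that
\begin{equation}\label{signs}
D_M(t,\ell)\geq0\ \text{ for }\ell\geq0,\qquad D_R(t,\ell),\,D_B(t,\ell)\geq0\ \text{ for }\ell\geq t.
\end{equation}
Indeed, $D_M=n$ for $\ell<2t$. In all the other cases, integrating (\ref{system}) from $s$ to $t$ expresses the quantity as its initial value plus a non-negative combination of quantities listed in (\ref{signs}), with $\ell$ reduced by at least $s$. So (\ref{signs}) follows by induction.

\smallskip\noindent{\it Step 3: two identities.}
The integrals
$$e_R=\bar D_R(t,t)/z,\qquad e_B=z\bar D_B(t,t),\qquad e_M=\bar D_M(t,t)$$
are non-negative. They are finite, by (\ref{system}) and Gronwall's inequality applied to $\int_t^L(D_R+D_B+D_M)\,d\ell$, uniformly in $L$. Integrate (\ref{system}) over $\ell>t$, recalling that the $Y$'s vanish for $\ell<t$. This gives
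\begin{align*}
e_R'&=(a-c)e_R-a+n+2a(e_M+\nu),\\
e_B'&=(c-a)e_B-c+n+2c(e_M+\nu),\\
e_M'&=-n+a(e_B-\nu)+c(e_R-\nu).
\end{align*}
Thus $\Sigma=e_R+e_B+2e_M$ satisfies $\Sigma'=(a+c)(\Sigma-1)$. By (\ref{initial}) we have $\Sigma(s)=(\alpha+\beta+2s\alpha\beta)\bar k(0)=1$, so $\Sigma\equiv1$. Writing $\mu=e_R-e_B$, we deduce that
\begin{equation}\label{identities}
\mu'=2(a-c)\nu,\qquad\Bigl(\frac{e_B}{n}\Bigr)'=1-\frac cn\,(\mu-2\nu).
\end{equation}
The initial value $\mu_0=\mu(s)=(\alpha-\beta)\bar k(0)>0$ equals $n(s)(\EE B-\EE R)$. The origin turns blue at rate $a\nu$ and turns red at rate $c\nu$. Hence it is blue in $\Delta_t$ with probability $(1+\mu(t))/2$.

\smallskip\noindent{\it Step 4: the advantage persists.}
We claim that for all $t\geq s$,
\begin{equation}\label{gap}
a-c\geq\mu_0\,n.
\end{equation}
Since $a-c$ is continuous and equals $\alpha-\beta>0$ at time $s$, it suffices to prove (\ref{gap}) at a time $T$ under the assumption that $a\geq c$ on $[s,T]$.

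For $i=R,B,M$ let $F_i=D_i-n(T)\bar D_i$. These functions also satisfy (\ref{system}). From (\ref{initial}) and $k\geq(\alpha+\beta)\bar k$ we get $D_B\geq\beta\bar D_B$ at time $s$, and likewise for $D_R-D_B$, and for $D_M$ on $[2s,\infty)$. Since $n(T)\leq\beta$, this gives $F_R\geq F_B\geq0$ and $F_M\geq0$ on the respective ranges. For $t\leq T$ and $\ell<2t$ we have
$$F_M(t,\ell)\geq n(t)-n(T)(e_M+\nu)\geq0,$$
because $e_M,\nu\leq1/2$. The induction in Step 2 now shows that $F_M(t,\ell)\geq0$ for all $t\leq T$ and $\ell\geq0$. With $\zeta=z(T)$, at time $T$ we have
\begin{align*}
a-c-n\mu&=F_R(T,T)/\zeta-\zeta F_B(T,T)\\
&=F_R(s,T)/\zeta-\zeta F_B(s,T)+2\int_s^T\bigl[x(t)/\zeta-\zeta y(t)\bigr]F_M(t,T-t)\,dt.
\end{align*}
Our assumption implies $\zeta\leq z(t)\leq1$ on $[s,T]$, so the bracket is at least $a(t)-c(t)\geq0$, and the whole expression is non-negative. It also implies $\mu(T)\geq\mu_0$. This proves (\ref{gap}).

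\smallskip\noindent{\it Step 5: conclusion.}
Since $\mu\leq1$, (\ref{identities}) and (\ref{gap}) give $\int^\infty tn^2\,dt<\infty$. As $n$ is non-increasing, it follows that $\sum_j\nu(2^js)^2<\infty$ and $\nu\to0$. So $\mu-2\nu\geq\mu_0/2$ for large $t$. Since $e_B\geq0$, the second identity in (\ref{identities}) yields $\int_s^tc/n\leq Ct$ for some constant $C$. Therefore
$$\int_t^{2t}c\nu\leq2t\,n(t)^2\int_t^{2t}\frac cn\leq4C\nu(t)^2,$$
and $\int_s^\infty c\nu<\infty$. Thus the origin turns red only finitely often, and its color converges. The limit is blue with probability at least $1/2$, so blue wins by the zero-one law, and $\mu\to1$.

Finally let $r_t,b_t$ be the transforms of the lengths of the renewal coloring $\Delta_t$. Seen from the left end of a blue interval, the later right ends and left ends of blue intervals have densities $zY_B$ and $Y_M$, by Lemma \ref{strings}. So $b_t(1-r_t)/(1-r_tb_t)$ is the transform of $zY_B-Y_M$. This function vanishes for $\ell<t$ and equals $zD_B+D_M\geq0$ for $\ell\geq t$. Hence for all $q>0$,
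$$\frac{b_t(1-e^{qt/2}r_t)}{1-r_tb_t}\leq e_B+e_M=\frac{1-\mu(t)}2,$$
which is less than $1/100$ for large $t$. So $(R,B)$ is safe for blue.
\end{pfof}

\section{Counterexamples}\label{secex}

\begin{lemma}\label{boost}
Let $R,B$ be unbounded and suppose that $(R,B)$ is safe for red. Let $B^+=B+LI$, where $I$ is an independent Bernoulli variable of mean $(\EE R+\EE B)/(200L)$. Then $(R,B^+)$ is safe for red for all large $L$. The same holds with the colors exchanged.
\end{lemma}

\begin{pf}
By Lemma \ref{safe}, choose times $t_0,\dots,t_m=t$ such that the final coloring $\Gamma$ has $H\leq1/200$ on $(0,1/(2t)]$, and has lengths $(U,V)$ with $\EE V\leq\EE U/1000$. Applying the same operations to the new initial coloring gives a renewal coloring $\Gamma^+$, by Lemmas \ref{remove} and \ref{strings}. Call its lengths $(U^+,V^+)$.

Consider the initial lengths as seen from a wall. Initial intervals longer than $t$ are never recolored by these operations, and there are infinitely many of each color in each direction. So an almost surely finite stretch of initial lengths determines whether the wall is present in $\Gamma$, and if so, the lengths of the two adjacent intervals. As $L\to\infty$, the probability that this stretch is altered tends to $0$. Hence $U^+\to U$ and $V^+\to V$ in distribution, and the probability that the wall is present converges too. This probability equals $(\EE R+\EE B)/(\EE U+\EE V)$ for $\Gamma$, and similarly for $\Gamma^+$. Therefore
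$$\EE U^++\EE V^+\to1.005\,(\EE U+\EE V),$$
and Fatou's lemma gives $\limsup\EE V^+\leq0.007\,\EE U$.

Fix $q_1\in(0,1/(2t))$ with $q_1/(1-u(q_1))\leq1.1/\EE U$. For $q\leq q_1$,
$$H(\Gamma^+,t,q)\leq\frac{q\,\EE V^+}{1-u^+(q)}\leq\frac{q_1\,\EE V^+}{1-u^+(q_1)},$$
which is less than $1/100$ for large $L$. On $[q_1,1/(2t)]$ we have $H(\Gamma^+,t,\cdot)\to H(\Gamma,t,\cdot)$ uniformly. So $\Gamma^+$ is $t$-good for large $L$.
\end{pf}

The idea behind the next proof is that an interval which is sure to be recolored adds its length to the other side. It therefore pays blue to make its own short intervals much shorter still. We choose the laws so that the process passes exactly through a coloring covered by Lemma \ref{exp}.

\begin{pfof}{Theorem \ref{small}}
Let $s=0.01$ and $1-\epsilon=e^{-0.010125}$. We will take $\tau>0$ close to $0$ and $\alpha>1$ close to $1$. Put $\rho=\alpha/(1-\epsilon)$ and $1-p=e^{-\alpha(s-2\tau)}$, and let $w$ be the measure with density $\alpha e^{\alpha(2s-v)}$ on $[s+2\tau,2s]$, whose mass is $p/(1-p)$. Define
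$$r(q)=\frac{\rho\,e^{-2q\tau}}{q+\alpha+\epsilon\rho\,e^{-3q\tau}},\qquad
b_1(q)=\frac{e^{-qs}}{(1-p)\,(q+1+\widehat w(q))}.$$
Both equal $1$ at $q=0$. By Lemma \ref{delay} they are the transforms of random variables $R$ and $B_1$ with positive densities on $(2\tau,\infty)$ and $(s,\infty)$ respectively. Let $B$ equal $\tau$ with probability $\epsilon$, and otherwise have the law of $B_1$.

First we show that $(R,B)$ is safe for blue. The first recolorings are those of the blue intervals of length $\tau$. By Lemma \ref{remove}, the blue lengths then have transform $b_1$, and the red lengths have transform
$$\frac{(1-\epsilon)r}{1-\epsilon e^{-q\tau}r}=\frac{\alpha e^{-2q\tau}}{q+\alpha},$$
which is that of $2\tau+\mathrm{Exp}(\alpha)$. From then until time $s$, only red intervals change color. A red interval has length at most $s$ with probability $p$, and the corresponding partial transform is $r_0=(1-p)e^{qs}\widehat w$. So in $\Delta_s$ the red lengths are $s+\mathrm{Exp}(\alpha)$, while the blue lengths have transform
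$$\frac{(1-p)b_1}{1-r_0b_1}=\frac{e^{-qs}}{q+1},$$
which is that of $s+\mathrm{Exp}(1)$. Lemma \ref{exp} now applies.

Next we check the domination. By Lemma \ref{delay}, the hazard rate of $R$ is at most $\alpha+\epsilon\rho e^{6\alpha\tau}$. As $(\tau,\alpha)\to(0,1)$ this tends to $e^{0.010125}<1.01018$. So we may assume that
\begin{equation}\label{redtail}
\PP(R>\ell)\geq e^{-1.01018\,\ell}\qquad\text{for all }\ell\geq0.
\end{equation}
Let $\gamma=1.0102$, and let $f$ be the density of $B_1$. By Lemma \ref{delay} we have $-f'/f\geq1$ on $(s,\infty)$, and $-f'/f\geq1+\int e^v\,w(dv)$ on $(3s,\infty)$. The latter bound tends to $1+se^{2s}>\gamma$, so we may assume that it exceeds $\gamma$. Then the hazard rate $f/\bar f$ is at least $\gamma$ beyond $3s$. For any $\ell>s$,
$$\bar f(\ell)\leq f(\ell)\Bigl(\int_0^{2s}e^{-v}\,dv+\frac{e^{-2s}}\gamma\Bigr)\leq(1-0.0098)f(\ell),$$
so the hazard rate is at least $\gamma-0.0004$ on $(s,3s]$. Also $-\log\PP(B>\ell)=0.010125$ on $[\tau,s]$. Hence for every $\ell\geq\tau$,
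$$-\log\PP(B>\ell)-\gamma\ell\geq0.010125-\gamma s-0.0004\cdot2s=0.000015>0.$$
Since $1.00001\times1.01018<\gamma$, this and (\ref{redtail}) give $\PP(R>1.00001\,\ell)\geq\PP(B>\ell)$ for $\ell\geq\tau$. For $\ell<\tau$ the left side equals $1$. Thus $R\succeq1.00001\,B$.

Finally, apply Lemma \ref{boost} repeatedly with the colors exchanged. Each application keeps the pair safe for blue, leaves $B$ unchanged, increases $R$ stochastically, keeps its law non-atomic, and multiplies $\EE R+\EE B$ by $1.005$. After finitely many applications we have $\EE R\geq M\,\EE B$, and blue wins by Lemma \ref{safe}.
\end{pfof}

\begin{pfof}{Theorem \ref{cycle}}
Let $X$ and $Y$ be the blue and red lengths constructed above, with $M=10^6$. Then $X$ beats $Y$, the law of $Y$ is non-atomic, and $Y>\tau$. For small $\delta>0$ put $L=1000\,\EE X/\delta$. Let $Z$ be uniform on $(L,2L)$ with probability $\delta$, and uniform on $(0,\delta)$ otherwise.

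To see that $Z$ beats $X$, apply Lemma \ref{criterion} with $(R,B)=(Z,X)$ and $t=L$. For $q\leq1/(2L)$ the numerator is at most $q(\EE X+\delta)$. The denominator is at least $\delta(1-e^{-qL})\geq\delta qL/2=500\,q\,\EE X$. So the condition holds for small $\delta$.

To see that $Y$ beats $Z$, apply Lemma \ref{criterion} with $(R,B)=(Y,Z)$ and $t=\tau$. Write $\Phi(q)=1-\EE e^{-qY}$. The numerator is at most $q\delta+\delta\min\{1,2qL\}$. Both $\Phi(q)$ and $q/\Phi(q)$ are increasing, so for $q\leq1/(2\tau)$ the ratio is at most
$$\frac{\delta}{2\tau\,\Phi(1/(2\tau))}+\frac{\delta}{\Phi(1/(2L))}.$$
As $\delta\to0$ this tends to $2000\,\EE X/\EE Y\leq1/500$, so again the condition holds for small $\delta$.
\end{pfof}

\section{Open Problems}

\begin{itemize}
\item
What is the value of $K_c$? Our bounds are $1.00001\leq K_c\leq e^{2000}$. For example, does $R\succeq2B$ imply that red wins?
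\item
Theorem \ref{cycle} realizes a directed triangle. Is every finite tournament the relation ``beats'' on some set of laws?
\item
Deijfen, Holroyd and Peres \cite{dhp} gave Monte Carlo evidence, of the same kind as that in \cite{bbln}, that the stable multi-matching of degree two on a Poisson process in $\mathbb R$ has an infinite component. There too, long paths join up across shorter gaps. Can the method of Section \ref{secexp} be adapted to give a proof?
\end{itemize}

\end{document}
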